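\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\res}{\upharpoonright}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title[Minimal Covers in the Generic Degrees]{Minimal Covers in the Generic Degrees, and a First-Order Characterization of the Hyperarithmetic Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

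\begin{abstract}
A generic computation of a real must answer on a set of density 1, and must never be wrong. Igusa proved that the generic degrees of density-1 sets are densely ordered. We prove that the generic degrees as a whole are not dense, under either uniform or nonuniform reducibility. Every generic degree lies below one with continuum many minimal covers, and all but countably many Turing degrees yield a minimal cover when joined with a suitable generic degree. We also show that the density-1 degrees are first-order definable in the uniform generic degrees, and that the ideal they generate is definable in both structures. This ideal consists of the degrees of the reals that are hyperarithmetic up to a set of density 0. Consequently, hyperarithmetic reducibility between the embedded Turing degrees is expressed by a first-order formula in the generic ordering.
\end{abstract}

\maketitle

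\section{Introduction}

An algorithm that fails on some inputs can still be useful, provided that those inputs are rare. Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS} based generic-case complexity on this observation, and found unsolvable problems in group theory that are easy in the generic case. Jockusch and Schupp \cite{JS} brought the idea into recursion theory. They introduced the generic degrees, which compare reals according to the difficulty of computing almost all of their bits. Our subject is the order structure of these degrees.

We start with the definitions. A real is a subset of $\N$. We identify a real with its characteristic function, and a function with its graph.

\begin{defn}
Let $I_s=[2^s,2^{s+1})$. For $D\subseteq\N$, let $\gap_s(D)=2^{-s}|I_s\setminus D|$. We call $D$ \emph{density-1} if $\lim_s\gap_s(D)=0$. For $U\subseteq\N\times2$, let $\gap_s(U)=\gap_s(\dom U)$, and call $U$ density-1 if its domain is.
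\end{defn}

This is equivalent to the usual condition $\lim_n|D\cap n|/n=1$ \cite{CI}. The number $0$ is irrelevant to density, and we ignore it. The $i$th \emph{column} of $D$ is $\{j\geq1:2^i(2j-1)\in D\}$. A set is density-1 if and only if each of its columns is.

\begin{defn}
A \emph{description} of a real $A$ is a density-1 subset of the graph of $A$. We write $B\leq_gA$ if a single enumeration operator takes every description of $A$ to a description of $B$. We write $B\leq_{ng}A$ if every description of $A$ is taken to a description of $B$ by some enumeration operator. The resulting degrees are the \emph{uniform} and the \emph{nonuniform generic degrees}.
\end{defn}

These are the definitions used in \cite{H}. The relation $\leq_g$ is the same as the one defined with time-dependent oracles in \cite{I2}; see \cite{I1}. Statements written with a plain $\leq$ apply to both structures.

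In both structures $\oplus$ induces the join. Let $\R(X)$ be the real whose $i$th column is full if $i\in X$ and empty otherwise. The descriptions of $\R(X)$ uniformly enumerate the graph of $X$, and conversely, so $\R$ embeds the Turing degrees \cite{JS}. We also write $\R(X)$ for the degree of this real.

A degree is \emph{density-1} if it contains a density-1 real. For such a real $D$, one may use the density-1 subsets of $D$ in place of its descriptions, and the join of two such reals has the degree of their intersection \cite{I2}. It will be convenient to give degrees to partial functions as well.

\begin{obs}\label{partial}
Let $P$ be a density-1 partial function into $2$, and regard its density-1 subsets as its descriptions. Then $P\equiv_gC$ for some real $C$. For every real $C\supseteq P$ we have $C\leq_gP\leq_gC\oplus\dom P$.
\end{obs}

\begin{proof}
Let $P_i$ extend $P$ by the constant value $i$. Then $P\equiv_gP_0\oplus P_1$, because $P_0$ and $P_1$ agree exactly on $\dom P$. If $C\supseteq P$, then each description of $P$ describes $C$, and restricting a description of $C$ to a density-1 subset of $\dom P$ gives a description of $P$.
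\end{proof}

Igusa \cite{I2} proved that the density-1 degrees are dense in the uniform generic degrees, and that $X$ is hyperarithmetic exactly when $\R(X)$ lies below a density-1 degree. He asked about minimal degrees and minimal pairs. Cholak and Igusa \cite{CI} then showed that many degrees bound nonzero density-1 degrees, and Hirschfeldt \cite{H} constructed a minimal pair. This work leaves two basic matters unresolved: whether the density theorem holds for the whole structure, and whether the density-1 degrees can be recognized from the ordering. We settle the first, and we settle the second for the uniform degrees.

Recall that $\bb$ is a \emph{minimal cover} of $\ba$ if $\ba<\bb$ and no degree lies strictly between them.

\begin{thm}\label{main}
Neither the uniform nor the nonuniform generic degrees are dense. In each structure,
\begin{enumerate}
\item every degree lies below a degree with continuum many minimal covers;
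\item for all but countably many reals $B$, there is an $\ba$ such that $\ba\vee\R(B)$ is a minimal cover of $\ba$.
\end{enumerate}
\end{thm}

In Section 2 we show that one first-order formula defines the density-1 degrees in the uniform structure, and that its solutions generate the same ideal as the density-1 degrees in the nonuniform structure. We identify this ideal, and obtain a first-order characterization of hyperarithmetic reducibility. Theorem \ref{main} is proved in Section 3.

The closest precedent for Theorem \ref{main} is the failure of density in the enumeration degrees, due to Cooper \cite{Co} and sharpened by Calhoun and Slaman \cite{CS}; see also \cite{KLS}. Those results do not transfer: as we will see, the generic degrees fill in the Calhoun--Slaman interval. Our construction shares with Hirschfeldt's the use of the monotonicity of enumeration operators, and with Spector's minimal degree \cite{Sp} the alternative between splitting and not splitting. Part (2) uses a method of Reimann and Slaman \cite{RS}.

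\section{Density-1 Degrees}

\subsection{Introduction}

Jockusch and Shore \cite{JSh} defined the arithmetic Turing degrees as those lying below some $\bb$ such that $\ba\vee\bb$ is never a minimal cover of $\ba$. We use a variant of their condition, in which the intermediate degree has to come from below $\bb$.

\begin{defn}
Let $\Theta(\bb)$ be the formula
\[
\forall\ba\,\bigl(\bb\nleq\ba\ \rightarrow\ \exists\bc\leq\bb\ (\ba<\ba\vee\bc<\ba\vee\bb)\bigr).
\]
\end{defn}

We first check that the density-1 degrees satisfy $\Theta$. This is a version of the splitting theorem of \cite{I2} over an arbitrary base.

\begin{prop}\label{split}
Let $\bd$ be density-1 and let $\bb\nleq\ba$. Then there are density-1 degrees $\bd_0,\bd_1$ such that $\bd=\bd_0\vee\bd_1$ and $\bb\nleq\ba\vee\bd_i$ for $i=0,1$. In particular, $\Theta(\bd)$ holds.
\end{prop}

\begin{proof}
Choose representatives $A,B,D$, with $D$ density-1. We claim that $B\nleq A\oplus(D\cup H)$ for comeager many $H$.

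Suppose that this fails in the uniform case. Then one operator $\Gamma$ witnesses the reduction for a set of $H$ that is dense in some cylinder $[\sigma]$. Let $D^*$ be the cofinite set $D\cup\sigma^{-1}(1)\cup[|\sigma|,\infty)$, and let $f$ be a description of $A$. Every finite subset of $D^*$ lies in $D\cup H$ for one of these $H$, so $\Gamma(f\oplus D^*)$ is contained in the graph of $B$. It contains the density-1 set $\Gamma(f\oplus(D\cup H))$ for any such $H\in[\sigma]$. Hence $B\leq_gA$, a contradiction. In the nonuniform case, fix a description $f$ of $A$ that enumerates no description of $B$, and run the same argument for this one $f$.

Now choose $H$ so that the claim applies to $H$ and to its complement, and let $\bd_0,\bd_1$ be the degrees of $D\cup H$ and $D\cup\overline H$. For the last assertion take $\bb=\bd$. Then $\ba\vee\bd_0<\ba\vee\bd$. Also $\bd_0\nleq\ba$, since otherwise $\bd\leq\ba\vee\bd_1$.
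\end{proof}

\subsection{Defining the density-1 degrees}

\begin{thm}\label{define}
A uniform generic degree satisfies $\Theta$ if and only if it is density-1. Every nonuniform generic degree satisfying $\Theta$ lies below a density-1 degree. Hence the ideal generated by the density-1 degrees is first-order definable, without parameters, in both structures.
\end{thm}

There may be continuum many degrees below $\bb$, but each differs by a density-1 degree from one of countably many partial functions. We will absorb as many of these functions as possible into $\ba$. For this we need a Kleene--Post--Spector lemma on upper bounds.

For $f\subseteq g$, say that $f$ is \emph{$\epsilon$-close} to $g$ if, for every $s$, at most $\epsilon2^s$ elements of $g\setminus f$ lie over $I_s$. We use the same term for subsets of $\N$. Given a finite part of $g$, we can force every $\epsilon$-close subset to contain it by making $\epsilon$ small.

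\begin{lem}\label{upper}
Let $B,A_0,A_1,\dots$ be reals.
\begin{enumerate}
\item If $B\nleq_g\bigoplus_{i<e}A_i$ for all $e$, then there is an $A$ with $B\nleq_gA$ and $A_i\leq_gA$ for all $i$.
\item If $B\nleq_{ng}D\oplus\bigoplus_{i<e}A_i$ for all $e$ and all density-1 $D$, then there is an $A$ with $B\nleq_{ng}A$ and $A_i\leq_gA$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The $i$th column of $A$ will be a finite modification of $A_i$. Let $K_e$ be the set of positions in the first $e$ columns. A \emph{description on $K_e$} is a subset of the graph of $A\res K_e$ whose domain omits only a density-0 part of $K_e$. List the enumeration operators as $\Gamma_e$.

At stage $e$ we have defined $A\res K_e$, and a finite part $\sigma_e$ of $A$ outside $K_e$. Define the enumeration operator
\[
\Gamma_e^*(f)=\bigcup\{\Gamma_e(f\cup\tau):\tau\supseteq\sigma_e\text{ is a finite partial function outside }K_e\}.
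\]

(1) If $\Gamma_e^*(A\res K_e)$ contains a wrong value for $B$, commit $A$ to a $\tau$ responsible for it. Otherwise the hypothesis gives a description $f$ on $K_e$ such that $\Gamma_e^*(f)$ is not density-1. However $A$ is completed, $\Gamma_e$ then fails on the description consisting of $f$ and all of $A$ outside $K_e$. In either case, fill in the rest of column $e$ by copying $A_e$.

(2) Now a single description must defeat every operator. We also maintain a description $g_e$ on $K_e$ and a number $\epsilon_e>0$, with $\epsilon_{e+1}\leq\epsilon_e/2$.

If $\Gamma_e^*(g_e)$ contains a wrong value, commit to a responsible $\tau$ and let $f=g_e$. Choose $\epsilon_{e+1}$ so small that $2\epsilon_{e+1}2^s<1$ for every $I_s$ used in the wrong computation.

Otherwise there is a description $f$ on $K_e$, $\epsilon_e$-close to $g_e$, such that $\Gamma_e^*(f)$ is not density-1. (Suppose not, and let $D=\dom g_e\cup\overline{K_e}$. Restrict any description on $K_e$ to any density-1 subset of $D$, and add a large enough finite part of $g_e$. The result is $\epsilon_e$-close to $g_e$, so $\Gamma_e^*$ takes it to a description of $B$. This contradicts the hypothesis.)

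In either case, fill in column $e$, and let $g_{e+1}$ be $f$ together with the whole graph of $A$ on that column. Let $g=\lim_eg_e$. From stage $e$ onward, at most $2\epsilon_e2^s$ elements are removed over $I_s$. Thus $g$ is density-1 in every column, and it retains all the wrong computations. No $\Gamma_e(g)$ describes $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{define}]
Fix $B\in\bb$. In the uniform case, let $\mathcal D$ be the set of density-1 degrees below $\bb$. In the nonuniform case, let $\mathcal D$ be the set of all density-1 degrees. In view of Proposition \ref{split}, it suffices to assume that $\bb$ is below no member of $\mathcal D$, and to refute $\Theta(\bb)$. Say that $\ba$ \emph{avoids} $\bb$ if $\bb\nleq\ba\vee\bd$ for all $\bd\in\mathcal D$. Then $\mathbf0$ avoids $\bb$. Since $\mathcal D$ is closed under joins, avoidance survives joining with a member of $\mathcal D$.

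For each $C\leq B$, choose an operator $\Gamma$ such that $\Gamma(B)$ describes $C$. In the uniform case, choose one that witnesses the reduction. Only countably many partial functions $\Gamma(B)$ arise. List them as $P_i$, and let $\mathbf p_i$ and $\mathbf e_i$ be the degrees of $P_i$ and $\dom P_i$. We have $\mathbf e_i\in\mathcal D$. (In the uniform case, $\Gamma$ takes each description of $B$ to a density-1 subset of $P_i$.)

Let $\ba_0=\mathbf0$. If $\ba_i\vee\mathbf p_i$ avoids $\bb$, let it be $\ba_{i+1}$. Otherwise, choose $\bd\in\mathcal D$ with $\bb\leq\ba_i\vee\mathbf p_i\vee\bd$, and let $\ba_{i+1}=\ba_i\vee\bd\vee\mathbf e_i$. Every $\ba_i$ avoids $\bb$, so Lemma \ref{upper} gives an upper bound $\ba$ for them with $\bb\nleq\ba$.

Let $\bc\leq\bb$. By Observation \ref{partial}, there is an $i$ with $\bc\leq\mathbf p_i\leq\bc\vee\mathbf e_i$. If the first alternative was taken at step $i$, then $\bc\leq\ba$. If the second was taken, then $\bb\leq\ba\vee\bc$. So $\Theta(\bb)$ fails.
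\end{proof}

\subsection{Hyperarithmetic reals}

Next we identify the ideal just defined. The following extends the characterization in \cite{I2} from reals of the form $\R(Y)$ to all reals, and to nonuniform reducibility.

\begin{thm}\label{hyp}
For reals $B$ and $X$, the following are equivalent.
\begin{enumerate}
\item $B$ agrees on a density-1 set with a real hyperarithmetic in $X$.
\item $B\leq_g\R(X)\oplus D$ for some density-1 $D$.
\item $B\leq_{ng}\R(X)\oplus D$ for some density-1 $D$.
\end{enumerate}
\end{thm}

The work is in passing from (3) to (1). We will use the reduction to define a $\Sigma^1_1(X)$ class of reals that all nearly agree with $B$, and then apply the next lemma. It is an effective relative of the fact that equality modulo density 0 is a pinned equivalence relation \cite{Ka}.

We use Kreisel's selection theorem \cite{Sa} in this form: if $Q(n,Y)$ is $\Pi^1_1(X)$, and each $n$ has a $\Delta^1_1(X)$ solution $Y$, then there is a $\Delta^1_1(X)$ sequence of solutions.

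\begin{lem}\label{pinned}
Let $\mathcal K$ be a nonempty $\Sigma^1_1(X)$ class of reals, each agreeing with $B$ on a density-1 set. Then some $\Delta^1_1(X)$ real agrees with $B$ on a density-1 set.
\end{lem}

\begin{proof}
Let $\delta_s(U,V)$ be the fraction of $I_s$ on which $U$ and $V$ differ, and let $\delta=\limsup_s\delta_s$. Write $\mathcal K$ as the projection of the set of paths through an $X$-recursive tree, and let $\mathcal K_\eta$ be the projection of the paths through the node $\eta$.

Fix a rational $\epsilon>0$. We claim that there are $\eta$ and $t$ such that $\mathcal K_\eta\neq\emptyset$ and $\delta_s(U,V)\leq\epsilon$ for all $U,V\in\mathcal K_\eta$ and $s\geq t$. Suppose not, and take extendible nodes $\eta,\eta'$ and any $U'\in\mathcal K_{\eta'}$. For arbitrarily large $s$, two members of $\mathcal K_\eta$ are more than $\epsilon$ apart on $I_s$, and one of them is more than $\epsilon/2$ from $U'$ there. We can extend $\eta$ and $\eta'$ to extendible nodes that fix this disagreement. Repeating, we get two members of $\mathcal K$ at distance $\delta\geq\epsilon/2$, which is impossible.

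For each $s\geq t$, some string on $I_s$ is within $\epsilon$ of every member of $\mathcal K_\eta$. This is a $\Pi^1_1(X)$ property of $s$ and the string. Selection gives a $\Delta^1_1(X)$ real $Y$ with $\delta(Y,B)\leq\epsilon$.

The relation ``$\delta(Y,U)\leq2^{-k}$ for all $U\in\mathcal K$'' is also $\Pi^1_1(X)$. A second selection gives a $\Delta^1_1(X)$ sequence with $\delta(Y_k,B)\leq2^{-k}$. Let $s_k>s_{k-1}$ be least such that $\delta_s(Y_j,Y_k)\leq2^{-j+2}$ for all $j\leq k$ and $s\geq s_k$. Let $Y$ copy $Y_k$ on the blocks $I_s$ with $s_k\leq s<s_{k+1}$. Then $Y$ is $\Delta^1_1(X)$, and $\delta(Y,Y_j)\leq2^{-j+2}$ for all $j$. Hence $\delta(Y,B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
For (1)$\Rightarrow$(2) we argue as in \cite{I2}. Let $Y$ be hyperarithmetic in $X$ and agree with $B$ on the density-1 set $D_0$. By Solovay's theorem \cite{So}, relativized, there is a function $h$ such that $Y$ is uniformly computable from $X$ and any function majorizing $h$. Let the $i$th column of $D_1$ be $(h(i),\infty)$. The density-1 subsets of $D_1$ uniformly yield such functions, so $B\leq_g\R(X)\oplus(D_0\cap D_1)$.

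Clearly (2)$\Rightarrow$(3). Assume (3), and let $\Gamma_e$ list the enumeration operators with oracle $X$. We claim that there are $e$, a density-1 set $D^*\subseteq D$, and $\epsilon>0$, such that $\Gamma_e(D')$ describes $B$ for every density-1 $D'$ that is $\epsilon$-close to $D^*$.

If not, we build $D=D_0\supseteq D_1\supseteq\cdots$, with $D_{e+1}$ $\epsilon_e$-close to $D_e$ and $\epsilon_{e+1}\leq\epsilon_e/2$. If $\Gamma_e(D_e)$ has a wrong value, let $D_{e+1}=D_e$, and make $\epsilon_{e+1}$ small enough to preserve that value. Otherwise choose a density-1 $D_{e+1}$ with $\Gamma_e(D_{e+1})$ not density-1. Then $\bigcap_eD_e$ is density-1 and defeats every operator, contrary to (3).

Fix $e,D^*,\epsilon$ as in the claim, and fix $t$ with $\gap_s(D^*)\leq\epsilon$ for $s\geq t$. Let $\mathcal E$ consist of the density-1 sets $D'$ that agree with $D^*$ below $2^t$ and have $\gap_s(D')\leq\epsilon$ for $s\geq t$. For $D'\in\mathcal E$, the set $D'\cap D^*$ is $\epsilon$-close to $D^*$, so $\Gamma_e(D')$ contains a description of $B$. Let $\mathcal K$ be the class of reals whose graph contains $\Gamma_e(D')$ for some $D'\in\mathcal E$. It is $\Sigma^1_1(X)$, and it contains $B$ because $D^*\in\mathcal E$. Lemma \ref{pinned} now gives (1).
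\end{proof}

\begin{cor}
In both structures, $Y$ is hyperarithmetic in $X$ if and only if
\[
\exists\bd\,\bigl(\Theta(\bd)\ \wedge\ \R(Y)\leq\R(X)\vee\bd\bigr).
\]
\end{cor}

\begin{proof}
Apply Theorems \ref{define} and \ref{hyp}, noting that $Y$ is arithmetic in any real that agrees with $\R(Y)$ on a density-1 set.
\end{proof}

\section{Minimal Covers}

We now construct the empty intervals. One construction serves for both reducibilities.

\begin{thm}\label{cover}
For every real $W$ there are a real $A\geq_g\R(W)$ and a perfect set $\T\subseteq2^\omega$ such that the following hold for comeager many $X\in\T$.
\begin{enumerate}
\item $\R(X)\nleq_{ng}A$.
\item If $C\leq_{ng}A\oplus\R(X)$, then $C\leq_gA$ or $\R(X)\leq_gA\oplus C$.
\end{enumerate}
\end{thm}

The descriptions of $A$ will enumerate the complement of $\T$. Given an operator $\Gamma$, they can therefore enumerate the outputs on which all paths near $X$ agree. If there are $w$ candidates for $X$, and each misses a fraction $1/k$ of a block, the common output may miss a fraction $w/k$. So before widening the tree we must arrange for $k$ to be much larger than the new width.

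The difficulty is that $\Gamma$ also reads $A$, and may become reliable only in a tree that is already too wide. We overcome this by letting $A$ give only positive information about which strings are off the tree. Pruning a wide tree then adds information, so anything that $\Gamma$ can do in the wide tree it can also do in the narrow one.

The proof has three parts. In the first we describe the form of $A$ and the conditions that approximate it. The second is the construction, and the third is the verification.

\begin{proof}
\textbf{Part 1}

We will build a set $Z\subseteq\N\times\N$. Let
\[
S=\{n:(n,t)\in Z\text{ for infinitely many }t\},
\]
and let $E$ be the join of $S$ with the graphs of $W$ and $Z$.

\begin{lem}\label{base}
There is a real $A$ such that $E$ enumerates a description of $A$, and the descriptions of $A$ uniformly enumerate $E$.
\end{lem}

\begin{proof}
Define $D$ by omitting the block $I_t$ from its $n$th column exactly when $n\notin S$ and $(n,t)\in Z$. Every column is cofinite, so $D$ is density-1. Let $A=\R(W\oplus Z)\oplus D$. Then $E$ enumerates $D$, and hence a description of $A$. Conversely, a description of $A$ uniformly gives $W$, $Z$, and a density-1 set $D'\subseteq D$. We have $n\in S$ if and only if the $n$th column of $D'$ meets some $I_t$ with $(n,t)\in Z$.
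\end{proof}

(With $W$ and $Z$ recursive, this embeds the $\Pi^0_2$ enumeration degrees into the density-1 degrees. By Proposition \ref{split}, the empty interval of \cite{CS} is not empty there.)

We refer to the numbers $n$ as \emph{tokens}. Recursively assign to each token a binary string, its \emph{label}, so that each string labels infinitely many tokens. Putting a token into $S$ will announce that its label is off the tree.

\begin{defn}
A \emph{condition} is a tuple $p=(z_p,Y_p,N_p,F_p)$, where
\begin{itemize}
\item $z_p$ is a finite partial function from $\N\times\N$ to $2$;
\item $Y_p$ and $N_p$ are disjoint finite sets of tokens;
\item $F_p$ is a finite nonempty antichain of binary strings, called \emph{leaves}, none of which is comparable with the label of a token in $Y_p$.
\end{itemize}
We write $q\leq p$ if $z_q\supseteq z_p$, $Y_q\supseteq Y_p$ and $N_q\supseteq N_p$; the function $z_q$ has no new value $1$ at any $(n,t)$ with $n\in N_p$; every leaf of $q$ extends a leaf of $p$; and every leaf of $p$ is extended by a leaf of $q$.

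The \emph{width} of $p$ is $|F_p|$. We write $q\leq_Lp$ if $q\leq p$ and $|F_q|\leq|F_p|+L$. If $q\leq_0p$ and $\sigma\in F_p$, then $\sigma_q$ denotes the unique leaf of $q$ extending $\sigma$.
\end{defn}

Here $z_p$ approximates $Z$. The tokens in $Y_p$ are promised to $S$, and those in $N_p$ are kept out of $S$.

Let $\Gamma$ be an enumeration operator with outputs in $\N\times2$, to be applied to the join of $E$ and the graph of $X$. For a leaf $\sigma$ of $p$, let $\Gamma(p,\sigma)$ be its output when $Z,S,X$ are replaced by $z_p,Y_p,\sigma$. The oracle $W$ is left intact. This output only grows as $p$ and $\sigma$ are extended.

For nonempty $G\subseteq F_q$, let $q|G=(z_q,Y_q,N_q,G)$. Suppose that $q\leq p$, and that we are given some leaves of $q$ extending distinct leaves of $p$. We can enlarge them to a set $G$ with $q|G\leq_0p$. We call this \emph{thinning} $q$ to $p$. It does not change the outputs on the leaves that remain.

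The next lemma compares the extensions of $q|G$ with those of $q$. It is where we use the fact that $\Gamma$ receives no negative information about $S$.

\begin{lem}\label{transfer}
Let $r\leq_Lq|G$. There is an $r^+\leq_Lq$ with $F_r\subseteq F_{r^+}$ and the following property. For each $u\leq_0r^+$ there is a $u^-\leq_0r$, whose leaves are the $\rho_u$ for $\rho\in F_r$, such that $\Gamma(u^-,\rho_u)\supseteq\Gamma(u,\rho_u)$ for all $\Gamma$ and all $\rho\in F_r$.
\end{lem}

\begin{proof}
Restore the discarded leaves, and forget the tokens that $r$ promised to $S$ beyond those of $q$:
\[
r^+=\bigl(z_r,\ Y_q,\ N_r,\ F_r\cup(F_q\setminus G)\bigr).
\]
This is a condition, and $r^+\leq_Lq$. Given $u\leq_0r^+$, let
\[
u^-=\bigl(z_u,\ Y_u\cup Y_r,\ N_r,\ \{\rho_u:\rho\in F_r\}\bigr).
\]
Both $Y_u$ and $Y_r$ are disjoint from $N_r$, and their labels are incomparable with the leaves listed. The function $z_u$ respects $N_r$. Hence $u^-\leq_0r$. It has the same $z$ as $u$ and at least the same $Y$, which gives the inclusion.
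\end{proof}

A \emph{pair} of $p$ consists of two leaves $(\sigma,\sigma')$, possibly equal. A pair $(\rho,\rho')$ of $q\leq p$ \emph{descends} from it if $\rho\supseteq\sigma$, $\rho'\supseteq\sigma'$, and $\rho=\rho'$ in case $\sigma=\sigma'$. Two subsets of $\N\times2$ \emph{conflict} at $m$ if one contains $(m,0)$ and the other contains $(m,1)$. With $\Gamma$ fixed, let
\[
\gap_s(p;\sigma,\sigma')=\gap_s\bigl(\Gamma(p,\sigma)\cap\Gamma(p,\sigma')\bigr),
\]
and let $\con_s(p;\sigma,\sigma')$ be the fraction of $I_s$ on which $\Gamma(p,\sigma)$ and $\Gamma(p,\sigma')$ conflict.

\begin{defn}
Let $(\sigma,\sigma')$ be a pair of $p$, and let $L\geq0$ and $k\geq1$.
\begin{itemize}
\item $p$ \emph{$(L,k)$-secures} the pair \emph{from $t$} if for every $r\leq_Lp$, every descendant pair $(\rho,\rho')$ of $r$, and every $s\geq t$, there is a $u\leq_0r$ with $\gap_s(u;\rho_u,\rho'_u)\leq1/k$.
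\item The pair is \emph{$(L,k)$-blocked} at $p$ if no $q\leq_0p$ $(L,k)$-secures $(\sigma_q,\sigma'_q)$ from any $t$.
\item For $\sigma\neq\sigma'$, $p$ \emph{$k$-separates} the pair if for every $r\leq_0p$ and every $t$, there are $u\leq_0r$ and $s\geq t$ with $\con_s(u;\sigma_u,\sigma'_u)\geq1/k$.
\end{itemize}
\end{defn}

Securing and separating are inherited by extensions of the same width.

\begin{lem}\label{persist}\leavevmode
\begin{enumerate}
\item[(a)] If $q$ secures or separates a pair of leaves in $G$, then so does $q|G$, with the same parameters.
\item[(b)] If a pair is $(L,k)$-blocked at $p$, and $q\leq p$, then every descendant pair of $q$ is $(L,k)$-blocked at $q$.
\item[(c)] Suppose that a pair is $(L,k)$-blocked at $q$, and fix $t$. There are $r\leq_Lq$, a descendant pair $(\rho,\rho')$ of $r$, and $s\geq t$, such that $\gap_s(u;\eta,\eta')>1/k$ for every $u\leq r$ and every pair $(\eta,\eta')$ of $u$ descending from $(\rho,\rho')$.
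\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $r\leq_Lq|G$, apply the assumed property of $q$ to $r^+$, obtaining $u$. Then $u^-$ is the required extension of $r$. For separation take $L=0$.

(b) Suppose that some $q'\leq_0q$ secured a descendant pair. Thin $q'$ to $p$, keeping that pair. By (a), the original pair would not be blocked at $p$.

(c) Since $q$ does not secure the pair from $t$, there are $r$, $(\rho,\rho')$ and $s$ for which the conclusion holds for all $u\leq_0r$. Thinning to $r$ gives it for all $u\leq r$.
\end{proof}

\medskip
\textbf{Part 2}

List the operators as $\Gamma_e$. Begin with the condition whose only leaf is the empty string and whose other entries are empty. We write $p$ for the current condition, and $w_n$ for its width at the start of stage $n$. Each stage has seven steps, of which only the last changes the width. Within a step, the finitely many tasks are performed one after another.

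\smallskip
\emph{Step 1 (deaths).} Consider each $e\leq n$ and each leaf $\sigma$ that does not extend an $e$-dead string. If $\Gamma_e(q,\sigma_q)$ fails to be single-valued for some $q\leq_0p$, pass to $q$ and declare $\sigma_q$ \emph{$e$-dead}. Otherwise, if there are $q\leq_0p$, $L$ and $k$ such that $(\sigma_q,\sigma_q)$ is $(L,k)$-blocked at $q$ for $\Gamma_e$, pass to $q$ and declare $\sigma_q$ \emph{$e$-dead with parameters $(L,k)$}.

\smallskip
\emph{Step 2 (comparisons).} Consider each $e\leq n$ and each pair of distinct leaves. If some $q\leq_0p$ $k$-separates the pair for $\Gamma_e$ and some $k$, pass to $q$ and declare the extended pair \emph{$e$-apart with constant $k$}. Otherwise declare the pair \emph{$e$-alike}.

\smallskip
\emph{Step 3 (promises).} Let $L_n$ be $w_n$ plus one summand $L$ for each $e\leq n$ and each leaf that extends an $e$-dead string with parameters $(L,k)$. Let
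\[
k_n=(n+1)(w_n+L_n).
\]
For each $e\leq n$ and each pair that is not $(L_n,k_n)$-blocked for $\Gamma_e$, pass to an extension of the same width that $(L_n,k_n)$-secures it. Choose $t_n$, larger than all earlier values, so that all these pairs are secured from $t_n$.

\smallskip
\emph{Step 4 (filling).} If $n>0$, consider each $s$ with $t_{n-1}\leq s<t_n$, each $e<n$, and each current pair descending from one that was secured for $\Gamma_e$ at stage $n-1$. Extend $p$, keeping its width, so that this pair has $\gap_s\leq1/k_{n-1}$. (This is possible because Step 7 will ensure that $w_n\leq w_{n-1}+L_{n-1}$.)

\smallskip
\emph{Step 5 (conflicts).} Consider each $e\leq n$, each pair declared $e$-apart so far, say with constant $k$, and each current pair descending from it. If some $u\leq_0p$ gives that pair $\con_s\geq1/(2k)$ for some $s\geq n$, pass to $u$.

\smallskip
\emph{Step 6 (bookkeeping).} For each string of length at most $n$ that is incomparable with every leaf, put a token with that label, not already in $Y_p\cup N_p$, into $Y_p$. If the token $n$ is not in $Y_p$, put it into $N_p$. For each $m\in Y_p$, set $z_p(m,t)=1$ at some new $t$. Set $z_p$ to $0$ wherever it is undefined on $[0,n]^2$.

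\smallskip
\emph{Step 7 (widening).} Consider each $e\leq n$ and each leaf $\sigma$, present at the start of this step, that extends an $e$-dead string with parameters $(L,k)$. Choose a current leaf $\rho\supseteq\sigma$. By Lemma \ref{persist}(b), $(\rho,\rho)$ is $(L,k)$-blocked. Pass to the condition $r$ given by Lemma \ref{persist}(c) with $t=n$. Finally, for each leaf present at the start of the step, replace one current leaf extending it by its two immediate successors. Altogether this adds at most $L_n$ leaves.

\medskip
\textbf{Part 3}

Let $Z$ be the set whose characteristic function is the union of the $z_p$. By Step 6, $S$ is the union of the $Y_p$. Let $A$ be given by Lemma \ref{base}, and let $\T$ be the set of reals that extend a leaf of every condition in the construction.

By Step 7, $\T$ is perfect, and the leaves at the start of stage $n$ have length at least $n$. By Step 6, $X\in\T$ if and only if no token in $S$ has a label that is an initial segment of $X$. Write $\Gamma_e[X]$ for the output of $\Gamma_e$ on $E$ and the graph of $X$. For $X\in\T$, this is the increasing union of the sets $\Gamma_e(p,\sigma)$, where $p$ runs through the construction and $\sigma$ is its leaf along $X$.

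Call a string \emph{$e$-alive} if it is incomparable with every $e$-dead string.

\medskip
\noindent\underline{Claim 1:} For comeager many $X\in\T$ and every $e$, if $\Gamma_e[X]$ is a density-1 partial function, then $X$ extends an $e$-alive string.

\smallskip
Let $\mathcal U_{e,t}$ consist of those $X\in\T$ such that either $X$ extends an $e$-alive string, or $\Gamma_e[X]$ is not single-valued, or $X$ extends an $e$-dead string with parameters $(L,k)$ and $\gap_s(\Gamma_e[X])>1/k$ for some $s\geq t$.

This set has dense interior in $\T$. Indeed, suppose that $[\tau]$ meets $\T$ and that $\tau$ is not $e$-alive. At some stage $n\geq e,t$, a leaf extends both $\tau$ and an $e$-dead string. If that string has no parameters, every path through the leaf has an output that is not single-valued. If it has parameters, Step 7 produces an extension of the leaf all of whose paths lie in $\mathcal U_{e,t}$.

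A real extends at most one $e$-dead string, so the value of $k$ does not depend on $t$. The claim therefore holds for every $X\in\bigcap_{e,t}\mathcal U_{e,t}$.

\medskip
For the next two claims, fix $e$ and an $e$-alive string $\tau$. Let $n\geq e,|\tau|$, let $p$ be a condition occurring in Steps 2--6 of stage $n$, and let $\rho\supseteq\tau$ be a leaf of $p$. Since Step 1 did not kill this leaf, we have:
\begin{itemize}
\item[$(*)$] For every $q\leq_0p$, the set $\Gamma_e(q,\rho_q)$ is single-valued, and $(\rho_q,\rho_q)$ is not $(L,k)$-blocked at $q$ for any $L,k$.
\end{itemize}

\medskip
\noindent\underline{Claim 2:} Suppose that $\sigma,\sigma'\supseteq\tau$ are declared $e$-alike at a stage $m\geq e,|\tau|$. Then $V=\bigcap\{\Gamma_e[X']:X'\in\T\cap[\sigma]\}$ is density-1 and is enumeration reducible to $E$.

\smallskip
Let $p^*$ be the condition at which the declaration is made. We first show that in Step 3 of any stage $n\geq m$, no pair descending from $(\sigma,\sigma')$ is blocked. Suppose that such a pair $(\rho,\rho')$ is $(L,k)$-blocked at the current condition $p$. Two applications of $(*)$ give a $q\leq_0p$ that $(L,4k)$-secures both $(\rho_q,\rho_q)$ and $(\rho'_q,\rho'_q)$ from some $t^*$.

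Let $r\leq_0q$ and $t\geq t^*$. By Lemma \ref{persist}(b) and (c), there are $r_1\leq_Lr$, a descendant pair $(\eta,\eta')$ of $r_1$, and $s\geq t$, such that $\gap_s(u;\eta_u,\eta'_u)>1/k$ for all $u\leq_0r_1$. Since $r_1\leq_Lq$, we can choose $u\leq_0r_1$ so that each of $\Gamma_e(u,\eta_u)$ and $\Gamma_e(u,\eta'_u)$ has gap at most $1/(4k)$ on $I_s$. On more than a fraction $1/(2k)$ of $I_s$, both outputs are then defined but share no value. At these places they conflict. Thin $u$ to $r$, keeping these two leaves.

This shows that $q$ $2k$-separates $(\rho_q,\rho'_q)$. Now thin $q$ to $p^*$, keeping that pair. By Lemma \ref{persist}(a), an extension of $p^*$ of the same width separates $(\sigma,\sigma')$. This contradicts the declaration.

Thus all pairs descending from $(\sigma,\sigma')$ are secured at every stage $n\geq m$. Let $t_n\leq s<t_{n+1}$, and let $p$ be the condition after Step 4 of stage $n+1$. Fix a leaf $\eta\supseteq\sigma'$ of $p$. Every leaf $\rho\supseteq\sigma$ satisfies $\gap_s(p;\rho,\eta)\leq1/k_n$, and $\Gamma_e(p,\eta)$ is single-valued by $(*)$. Hence
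\[
\gap_s(V)\ \leq\ \gap_s\Bigl(\bigcap_{\rho\supseteq\sigma}\Gamma_e(p,\rho)\Bigr)\ \leq\ \frac{w_{n+1}}{k_n}\ \leq\ \frac1{n+1},
\]
and $V$ is density-1.

By compactness, $x\in V$ if and only if $[\sigma]$ is covered by finitely many cylinders $[\nu]$, each of which has one of two properties: $\nu$ extends the label of a token in $S$, or $\Gamma_e$ enumerates $x$ from $E$ and $\nu$. So $V\leq_eE$.

\medskip
\noindent\underline{Claim 3:} Suppose that $\sigma,\sigma'\supseteq\tau$ are declared $e$-apart with constant $k$ at a stage $m\geq e,|\tau|$. If $X\in\T\cap[\sigma]$ and $X'\in\T\cap[\sigma']$, then $\Gamma_e[X]$ and $\Gamma_e[X']$ conflict on at least a fraction $1/(2k)$ of infinitely many blocks.

\smallskip
It suffices to show that the search in Step 5 always succeeds for descendants of this pair. Let $p^*$ be the condition that $k$-separates $(\sigma,\sigma')$ at the declaration. Let $p$ be a condition in Step 5 of a stage $n\geq m$, and let $(\rho,\rho')$ be a descendant pair of $p$. By $(*)$, some $q\leq_0p$ $(0,4k)$-secures both $(\rho_q,\rho_q)$ and $(\rho'_q,\rho'_q)$ from some $t^*\geq n$.

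Choose $G$ containing $\rho_q$ and $\rho'_q$, with $q|G\leq_0p^*$. By separation, there are $r\leq_0q|G$ and $s\geq t^*$ such that the two outputs at $r$ conflict on at least $1/k$ of $I_s$. Let $r^+\leq_0q$ be given by Lemma \ref{transfer}. Choose $u\leq_0r^+$ at which each of the two outputs has gap at most $1/(4k)$ on $I_s$.

Now $u^-\leq_0r\leq_0p^*$. By $(*)$ at stage $m$, each of the two outputs at $u^-$ is single-valued. Each contains the corresponding outputs at $r$ and at $u$. So the outputs at $u$ conflict wherever both are defined and the outputs at $r$ conflict. This happens on at least $1/k-2/(4k)=1/(2k)$ of $I_s$. Since $u\leq_0p$, the search succeeds.

\medskip
We can now finish. Let $X\in\T$ satisfy Claim 1, and assume that its graph is not enumeration reducible to $E$. The latter assumption excludes only countably many points of the perfect set $\T$. By Lemma \ref{base}, $\R(X)\nleq_{ng}A$.

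Suppose that $C\leq_{ng}A\oplus\R(X)$. By Lemma \ref{base}, some $\Gamma_e[X]$ is a description of $C$. Fix an $e$-alive $\tau\subset X$.

First suppose that $X$ passes through one member of a pair of extensions of $\tau$ that is declared $e$-alike at some stage $m\geq e,|\tau|$. By Claim 2, $E$ enumerates a density-1 subset of $\Gamma_e[X]$. Hence $C\leq_gA$.

Otherwise, let $X'\in\T\cap[\tau]$ be different from $X$. At all large stages, $X$ and $X'$ pass through distinct leaves, and these must be declared $e$-apart. By Claim 3, $\Gamma_e[X']$ conflicts with $\Gamma_e[X]$ on a set of positive upper density. It therefore conflicts with every description $f$ of $C$. On the other hand, $\Gamma_e[X]$ never conflicts with such an $f$. So, for each description $f$ of $C$,
\[
\{X\}=\{X'\in\T\cap[\tau]:\Gamma_e[X']\text{ does not conflict with }f\}.
\]
The complement of this set is a union of cylinders that can be enumerated uniformly from $E$ and $f$. By compactness, the graph of $X$ can be enumerated uniformly from $E$ and $f$. Hence $\R(X)\leq_gA\oplus C$.
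\end{proof}

Every question asked in the construction concerns finite objects, and is arithmetical in $W$ with a fixed bound on its complexity. The same is true of the dense open sets in Claim 1, and of the countable set of reals to be avoided. Making all choices by least code, we obtain arithmetical maps $W\mapsto Z_W$ and $W\mapsto X_W$ such that $X_W$ satisfies the conclusion of Theorem \ref{cover}. Taking $W=\emptyset$ and applying Theorem \ref{hyp}, we see that there is an empty interval even inside the ideal generated by the density-1 degrees.

For the second part of Theorem \ref{main} we use the determinacy argument of Reimann and Slaman \cite{RS}, which was also applied by Anderson \cite{An}. Let $\mathsf{ZFC}^-_n$ be $\mathsf{ZFC}$ with the power set axiom replaced by the existence of $n$ iterated power sets of $\N$, and let $L_{\beta_n}$ be the least level of $L$ satisfying it. This model is countable. We need two facts.
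\begin{itemize}
\item For each finite level of the Borel hierarchy, some $\mathsf{ZFC}^-_n$ proves that every cofinal set of Turing degrees at that level contains a cone (Martin \cite{Ma}; see \cite{RS}).
\item For each real $B\notin L_{\beta_n}$ there is a real $G$ such that $L_{\beta_n}[G]\models\mathsf{ZFC}^-_n$ and every real in $L_{\beta_n}[G]$ is computable from $B\oplus G$ \cite[Lemma 3.4]{RS}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Given the degree of a real $W$, let $\ba$ be the degree of the real $A$ from Theorem \ref{cover}. Then $W\leq_g\R(W)\leq_gA$. For continuum many $X$, the degree $\ba\vee\R(X)$ is a minimal cover of $\ba$ in both structures. Each of these covers bounds $\R(X')$ for only countably many $X'$, so continuum many of them are distinct.

(2) For a real $G$, let
\[
\mathcal A_G=\{Y:Y\equiv_TW\oplus Z_W\oplus X_W\text{ for some }W\geq_TG\}.
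\]
The witness $W$ is computable from $Y$, so membership is an arithmetical relation of $Y$ and $G$. Choose $n$ as in the first fact for the level of this relation. Let $B\notin L_{\beta_n}$, and choose $G$ as in the second fact.

The model $L_{\beta_n}[G]$ is closed under our arithmetical maps, so it satisfies that $\mathcal A_G$ is cofinal. It therefore satisfies that $\mathcal A_G$ contains the cone above some real. That statement is $\Pi^1_1$ in $G$ and the base of the cone, so it is true. The base is computable from $B\oplus G$. Hence $B\oplus G\equiv_TW\oplus Z_W\oplus X_W$ for some $W\geq_TG$.

Let $\ba$ be the degree constructed from this $W$. Since $\ba\geq\R(W\oplus Z_W)\geq\R(G)$,
\[
\ba\vee\R(B)=\ba\vee\R(B\oplus G)=\ba\vee\R(X_W),
\]
which is a minimal cover of $\ba$.
\end{proof}

Nonrecursive exceptions to part (2) do exist. If $B$ is r.e., let the $i$th column of $D$ consist of the stages after which $i$ does not enter $B$. Then $D$ is density-1 and $D\equiv_g\R(B)$, so by Proposition \ref{split} the degree $\ba\vee\R(B)$ is never a minimal cover of $\ba$. Our argument does not determine the exceptional set.

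\begin{question}
If $B$ is not hyperarithmetic, is there an $\ba$ such that $\ba\vee\R(B)$ is a minimal cover of $\ba$?
\end{question}

Finally, the corollary in Section 2 defines hyperarithmetic reducibility on the embedded Turing degrees, but it does not define that class itself.

\begin{question}
Are the embedded Turing degrees first-order definable in the generic degrees?
\end{question}

\begin{thebibliography}{99}

\bibitem{An} B. A. Anderson, \emph{Reals $n$-generic relative to some perfect tree}, J. Symbolic Logic 73 (2008).

\bibitem{CS} W. C. Calhoun and T. A. Slaman, \emph{The $\Pi^0_2$ enumeration degrees are not dense}, J. Symbolic Logic 61 (1996).

\bibitem{CI} P. Cholak and G. Igusa, \emph{Density-1-bounding and quasiminimality in the generic degrees}, J. Symbolic Logic 82 (2017).

\bibitem{Co} S. B. Cooper, \emph{Enumeration reducibility, nondeterministic computations and relative computability of partial functions}, in Recursion Theory Week, Lecture Notes in Math. 1432, Springer, 1990.

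\bibitem{H} D. R. Hirschfeldt, \emph{A minimal pair in the generic degrees}, J. Symbolic Logic 85 (2020).

\bibitem{I1} G. Igusa, \emph{Nonexistence of minimal pairs for generic computability}, J. Symbolic Logic 78 (2013).

\bibitem{I2} G. Igusa, \emph{The generic degrees of density-1 sets, and a characterization of the hyperarithmetic reals}, J. Symbolic Logic 80 (2015).

\bibitem{JS} C. G. Jockusch, Jr. and P. E. Schupp, \emph{Generic computability, Turing degrees, and asymptotic density}, J. London Math. Soc. 85 (2012).

\bibitem{JSh} C. G. Jockusch, Jr. and R. A. Shore, \emph{Pseudo-jump operators II: Transfinite iterations, hierarchies and minimal covers}, J. Symbolic Logic 49 (1984).

\bibitem{Ka} V. Kanovei, \emph{Borel Equivalence Relations: Structure and Classification}, Amer. Math. Soc., 2008.

\bibitem{KMSS} I. Kapovich, A. Myasnikov, P. Schupp and V. Shpilrain, \emph{Generic-case complexity, decision problems in group theory, and random walks}, J. Algebra 264 (2003).

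\bibitem{KLS} T. F. Kent, A. E. M. Lewis and A. Sorbi, \emph{Empty intervals in the enumeration degrees}, Ann. Pure Appl. Logic 163 (2012).

\bibitem{Ma} D. A. Martin, \emph{Borel determinacy}, Ann. of Math. 102 (1975).

\bibitem{RS} J. Reimann and T. A. Slaman, \emph{Effective randomness for continuous measures}, J. Amer. Math. Soc. 35 (2022); arXiv:1808.10102.

\bibitem{Sa} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{So} R. M. Solovay, \emph{Hyperarithmetically encodable sets}, Trans. Amer. Math. Soc. 239 (1978).

\bibitem{Sp} C. Spector, \emph{On degrees of recursive unsolvability}, Ann. of Math. 64 (1956).

\end{thebibliography}

\end{document}
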